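\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\jap}[1]{\langle#1\rangle}

\begin{document}

\title[Anisotropic rotating MHD with very small diffusivity]{Global existence for the anisotropic rotating magnetohydrodynamical system when the diffusivity is any power of the Rossby number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fast rotating MHD system in $\RR^3$, with a strong vertical magnetic field, no vertical diffusivity and a horizontal diffusivity $\ee^\alpha$, where $\ee$ is the Rossby number. Global existence for large data and small $\ee$ was known for some range of exponents below $\frac1{11}$. We prove it for every $\alpha>0$ when the data are regular and localized. Without any diffusivity, we obtain a lifespan longer than any power of $1/\ee$. For rough data which are not localized, we obtain a range of exponents which tends to $0<\alpha<1$ as the regularity increases.
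\end{abstract}
\maketitle

\section{Introduction}

The liquid core of the Earth conducts electricity, rotates quickly and is almost inviscid. Starting from a model of this fluid due to Desjardins, Dormy and Grenier \cite{DDG}, Ngo \cite{Ngo} studied the following system in $\RR^3$:
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\dd_tu-\nu\Delta_hu+u\cdot\nabla u-b\cdot\nabla b+\frac{u\wedge e_3}{\ee}+\frac{\dd_3b}{\ee}=-\nabla p,\\
&\dd_tb-\nu\Delta_hb+u\cdot\nabla b-b\cdot\nabla u+\frac{\dd_3u}{\ee}=0,\\
&\operatorname{div}u=\operatorname{div}b=0,\qquad (u,b)_{|t=0}=U_0 .
\end{aligned}\right.
\end{equation}
Here $U=(u,b)$ consists of the velocity and the perturbation of the magnetic field, $\ee$ is the Rossby number, and $\Delta_h=\dd_1^2+\dd_2^2$. The indices $h$ and $v$ refer to the horizontal and vertical variables. All initial data are divergence free.

We write $H^{\sigma,s}$ and $\dot H^{\sigma,s}$ for the $L^2$ spaces with Fourier weights $\jap{\xi_h}^\sigma\jap{\xi_3}^s$ and $|\xi_h|^\sigma\jap{\xi_3}^s$. The main theorem of \cite{Ngo} concerns $\nu=\ee^\alpha$ and data in a ball of
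$$Y_{s,\eta}=\dot H^{-\eta,s}\cap L^2_h\dot H_v^{-\eta}\cap H^{\eta,\eta+s},\qquad s>\tfrac12,\quad \eta>0 .$$
It gives global solutions for small $\ee$ if $\alpha\le\alpha_0$, and the exponent produced by its proof satisfies $\alpha_0<\eta/(11\eta+52)$. By comparison, the geophysical scaling of \cite{DDG}, with Ekman number $\ee^2$, gives a viscosity with $\alpha=1$.

The closest later work is by Knobel and Yao \cite{KY}, on the case $\nu=0$. They prove that the linear waves decay like $t^{-1}$. For data in $H^N\cap W^{N-1,1}$, $N>6$, they deduce a lifespan which, in the units of \eqref{MHD}, is at least of order $\ee^{-1}/|\log\ee|$. Charve and Yao \cite{CY} reach $\alpha<\frac18$ for a different rotating model, with full diffusion and no strong background field. If only one of the two restoring forces acts, small localized perturbations of the ideal fluid are global. See Bardos, Sulem and Sulem \cite{BSS} for the magnetic field, and Guo, Pausader and Widmayer \cite{GPW} and Ren and Tian \cite{RT} for rotation. These proofs rely on the exact transport of Alfv\'en waves or on a scaling symmetry, and \eqref{MHD} has neither.

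Our main result removes the restriction on $\alpha$. For $m\in\mathbb N$, let
$$\norm{f}_{X_m}=\sum_{\beta\in\{0,1\}^3}\norm{x^\beta f}_{H^m},$$
and let $U_{\rm lin}$ be the solution of the linearization of \eqref{MHD} with data $U_0$.

\begin{thm}[Global existence for every exponent]\label{th:main}
Let $\alpha>0$ and let $k\ge3$ be an integer. There is $m=m(\alpha,k)$ with the following property. For any $r_0>0$ there is $\ee_0>0$ such that, if
$$0<\ee\le\ee_0,\qquad \ee^\alpha\le\nu\le1,\qquad \norm{U_0}_{X_m}\le r_0,$$
then \eqref{MHD} has a unique global solution $U\in (C\cap L^\infty)(\RR_+,H^k)$, and $\nabla_hU\in L^2(\RR_+,H^k)$. Moreover, for every $\delta>0$,
\begin{equation}\label{close}
\norm{U(t)-U_{\rm lin}(t)}_{H^k}\le C\ee^{1-\delta},
\end{equation}
where $C$ does not depend on $t$, $\ee$, $\nu$ or $U_0$.
\end{thm}

In particular, a Schwartz datum of any size is admissible for all $\alpha$. The proof also covers the ideal system.

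\begin{thm}[Lifespan, uniformly in the diffusivity]\label{th:ideal}
Let $M>0$ and let $k\ge3$ be an integer. There is $m=m(M,k)$ such that, for any $r_0>0$, there is $\ee_0>0$ with the following property. If $0<\ee\le\ee_0$, $0\le\nu\le1$ and $\norm{U_0}_{X_m}\le r_0$, then \eqref{MHD} has a unique solution in $C([0,\ee^{-M}],H^k)$, and \eqref{close} holds on this interval.
\end{thm}

These two theorems ask more of the data than \cite{Ngo} and \cite{KY} do. The next one contains the theorem of \cite{Ngo}, with a larger class of data and a larger range of $\alpha$.

\begin{thm}[Rough data without localization]\label{th:rough}
Let $s>\frac12$, $\eta>0$ and
$$0<\alpha<\frac{\eta}{\eta+6}.$$
For any $r_0>0$ there is $\ee_0>0$ such that, if $0<\ee\le\ee_0$, $\ee^\alpha\le\nu\le1$ and $\norm{U_0}_{\dot H^{-\eta,s}}+\norm{U_0}_{H^{\eta,\eta+s}}\le r_0$, then \eqref{MHD} has a unique global solution $U\in(C\cap L^\infty)(\RR_+,H^{0,s})$ with $\nabla_hU\in L^2(\RR_+,H^{0,s})$.
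\end{thm}

We do not prove global existence for $\nu=0$, nor for $\alpha\ge1$ without localization, and we give no explicit value of $\ee_0$. Some link between $\alpha$ and the regularity is to be expected. Suppose that $\sigma=2\eta+s-\frac12<1$ and $\alpha>\sigma/(1-\sigma)$. Take $L=\ee^{-q}$ with $1+\alpha<q<\alpha/\sigma$, and $\widehat\phi\in C_c^\infty(\{|\xi_h|\xi_3\ne0\})$. Then $\ee^\alpha L\phi(Lx)$ tends to $0$ in $Y_{s,\eta}$. After rescaling, this is the problem with unit diffusivity, the arbitrarily large datum $\phi$, and a rotation and a background field which tend to zero.

Our strategy is to approximate the solution by a sum of many Picard iterates, in the spirit of Grenier \cite{Gre}, up to a time at which diffusion has made it small. The main point is that \emph{every} iterate decays almost like $t^{-1}$. We first bound its space-time Fourier transform pointwise, using a variant of Bourgain's method \cite{Bou} and a non-degeneracy property of three-wave interactions (Lemma \ref{le:geom}). Such a bound does not imply decay by itself. However, the data are superpositions of semialgebraic profiles, and for these profiles the transforms are constructible functions in the sense of Cluckers and Miller \cite{CM}. The stationary set method of Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ} then turns the pointwise bound into decay.

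Section \ref{se:energy} contains the energy estimates. Theorems \ref{th:main} and \ref{th:ideal} are proved in Section \ref{se:loc}, and Theorem \ref{th:rough} in Section \ref{se:rough}. The tools from tame geometry are in the appendix.

\section{Classical energy estimates}\label{se:energy}

Put $\UU(t,x)=\ee U(\ee t,x)$ and $\kappa=\ee\nu$. With $\PP$ the Leray projector, acting on each of the two fields, \eqref{MHD} becomes
\begin{equation}\label{resc}
\dd_t\UU+\mathcal A\,\UU-\kappa\Delta_h\UU=Q(\UU,\UU),\qquad \UU(0)=\ee U_0 .
\end{equation}
Here $\mathcal A(u,b)=(\PP(u\wedge e_3)+\dd_3b,\dd_3u)$ is skew-adjoint, and
$$Q((u,b),(u',b'))=\PP\big(b\cdot\nabla b'-u\cdot\nabla u',\ b\cdot\nabla u'-u\cdot\nabla b'\big).$$
In the Els\"asser variables $z^\pm=u\pm b$, the components of $Q$ are $-\PP(z^\mp\cdot\nabla z'^\pm)$, so the usual transport cancellations hold. Since the fields are divergence free, $Q$ is $\PP$ applied to the divergence of a product.

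For $k\geq3$ and $\kappa\ge0$, \eqref{resc} is locally well-posed in $H^k$, and the solution continues while this norm is bounded. For $s>\frac12$ and $\kappa>0$, it is locally well-posed in $H^{0,s}$, and the solution is global if the $H^{0,s}$ norm of the data is at most $c\kappa$ \cite[Theorem 1.1]{Ngo}.

Let $S(t)=e^{-t\mathcal A+\kappa t\Delta_h}\PP$ and $\BB(U,U')(t)=\int_0^tS(t-\tau)Q(U,U')(\tau)\,d\tau$. The Picard iterates are the multilinear maps $P_1[f]=S(t)f$ and
$$P_j[f_1,\dots,f_j]=\sum_{a=1}^{j-1}\BB\big(P_a[f_1,\dots,f_a],P_{j-a}[f_{a+1},\dots,f_j]\big).$$
Given a divergence free $f$ and an integer $n$, we set
\begin{equation}\label{app}
V_j=P_j[f,\dots,f],\qquad V=\sum_{j\le n}V_j,\qquad E=\sum_{a,a'\le n<a+a'}Q(V_a,V_{a'}).
\end{equation}
Then $W=\UU-V$ solves
\begin{equation}\label{rem}
\dd_tW+\mathcal AW-\kappa\Delta_hW=Q(W,W)+Q(V,W)+Q(W,V)+E .
\end{equation}
The standard $H^k$ energy estimate gives, uniformly in $\kappa\ge0$,
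\begin{equation}\label{enHk}
\frac{d}{dt}\norm W_{H^k}\le C\big(\norm V_{W^{k+1,\infty}}+\norm W_{H^k}\big)\norm W_{H^k}+\norm E_{H^k}.
\end{equation}

\begin{lem}\label{le:small}
Let $k\ge3$. There is $c>0$ such that, if $\norm{\UU(T)}_{H^k}\le c\kappa$, then $\UU$ is global, its $H^k$ norm is nonincreasing after time $T$, and $\nabla_h\UU\in L^2([T,\infty),H^k)$.
\end{lem}

\begin{proof}
It suffices to prove that $|\jap{Q(\UU,\UU),\UU}_{H^k}|\le C\norm\UU_{H^k}\norm{\nabla_h\UU}_{H^k}^2$. After the transport cancellation, the terms to bound are
$$\int|\dd^{\beta'}z_i|\,|\dd_i\dd^{\beta-\beta'}z'|\,|\dd^\beta z''|,\qquad 0\neq\beta'\le\beta,\quad|\beta|\le k,$$
where $z,z',z''$ are Els\"asser fields. One factor has $H^1$ norm at most $C\norm{\nabla_h\UU}_{H^k}$. It is the second if $i\le2$, and the first if $i=3$, because $\dd_3z_3=-\operatorname{div}_hz_h$. We put this factor in $L^2_hL^\infty_v$. For the other two we use $\norm g_{L^4_hL^2_v}^2\le C\norm g_{L^2}\norm{\nabla_hg}_{L^2}$.
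\end{proof}

Let $(\Delta_q^v)_{q\ge-1}$ be the vertical Littlewood--Paley blocks. For fixed $s>\frac12$, put $\norm a_*=\sum_q2^{qs}\norm{\Delta_q^va}_{L^\infty}$.

\begin{lem}\label{le:stab}
Let $0<\kappa\le1$ and let $f\in L^2$ have compact spectrum. There is $c>0$, depending only on $s$, such that $\UU$ is global in the class of Theorem \ref{th:rough} provided that, for some $T>0$,
\begin{gather*}
\int_0^T\big(\norm V_*+\norm{\nabla V}_*+\kappa^{-1}\norm V_*^2\big)dt\le1,\\
\norm{\UU(0)-f}_{H^{0,s}}+\norm E_{L^1([0,T],H^{0,s})}+\norm{V(T)}_{H^{0,s}}\le c\kappa .
\end{gather*}
\end{lem}

\begin{proof}
We use the Hilbert norm $\norm g^2=\sum_q2^{2qs}\norm{\Delta_q^vg}_{L^2}^2$ on $H^{0,s}$. Bony's decomposition in $x_3$ (see \cite[Chapter 2]{BCD}) gives
\begin{equation}\label{prod}
\norm{ag}\le C\norm a_*\norm g,\qquad
\sum_q2^{2qs}\norm{[\Delta_q^v,a]\dd_3g}_{L^2}^2\le C(\norm a_*+\norm{\dd_3a}_*)^2\norm g^2 .
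\end{equation}
We apply the first inequality to $Q(W,V)$ and to the horizontal derivatives in $Q(V,W)$. For the vertical derivative in $Q(V,W)$, we use the second one and integrate by parts. Also, $|\jap{Q(W,W),W}|\le C\norm W\norm{\nabla_hW}^2$ by \cite{CDGG} and \cite[Lemmas A.6 and A.7]{Ngo}. Thus, as long as $\norm W\le\kappa/C'$ with $C'$ large,
$$\frac d{dt}\norm W^2+\kappa\norm{\nabla_hW}^2\le C\big(\norm V_*+\norm{\nabla V}_*+\kappa^{-1}\norm V_*^2\big)\norm W^2+2\norm E\norm W .$$
For small $c$, Gronwall's lemma and continuity give $\norm W\le Cc\kappa$ on $[0,T]$. The same computation applies to the Friedrichs approximations of \eqref{rem}, which converge as in \cite[Section 2]{Ngo}. So $\UU$ exists on $[0,T]$ and $\norm{\UU(T)}\le Cc\kappa$. The small data theorem concludes the proof.
\end{proof}

From now on, $X\lesssim Y$ means that $X\le C_\delta\,\ee^{-\delta}Y$ for \emph{every} $\delta>0$. The constant $C_\delta$ may depend on the fixed parameters of the theorems, but not on $\ee$, $\nu$ or $U_0$.

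\section{Global existence for localized data}\label{se:loc}

\subsection{Dispersive estimates for the linear system}

On divergence free fields, $\operatorname{curl}(u\wedge e_3)=\dd_3u$, and the symbol of $\operatorname{curl}$ has eigenvalues $\pm r$, where $r=|\xi|$. So the symbol of $\mathcal A$ splits into two blocks $i\xi_3\left(\begin{smallmatrix}\pm1/r&1\\1&0\end{smallmatrix}\right)$. As in \cite{Ngo}, its eigenvalues are $i\omega_\lambda$, where
$$\omega_\lambda(\xi)=\xi_3\lambda(r),\qquad\lambda\in\{\pm A,\pm B\},\qquad A,B=\frac{\sqrt{1+4r^2}\pm1}{2r}.$$
The corresponding orthogonal projectors $\Pi_\lambda(\xi)$ are semialgebraic, and the symbol of $S(t)$ is $\sum_\lambda e^{-it\omega_\lambda-\kappa t|\xi_h|^2}\Pi_\lambda$. Note that $\omega_\lambda$ is odd and $|\omega_\lambda|\le1+r$.

Let $\lambda\in\{A,B\}$ and $\omega=\omega_\lambda$. Put $\theta=(1+4r^2)^{-1/2}$ for $A$ and $\theta=-(1+4r^2)^{-1/2}$ for $B$, and
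$$p=1-\theta+\theta^2\in[\tfrac34,3),\qquad g_0=\frac{\lambda'}r,\qquad g_1=pg_0,\qquad c_i(\xi)=g_i(r)\xi_3 .$$
Direct computation gives
\begin{equation}\label{ode}
r\lambda'=-\theta\lambda,\qquad r\theta'=-\theta(1-\theta^2),\qquad rg_0'=(p-4)g_0,\qquad rp'=\theta(1-2\theta)(1-\theta^2).
\end{equation}
In particular $\frac12r^{-2}\le-A'\le r^{-2}$, and $B'$ is comparable to $\jap r^{-2}$. It follows that
\begin{equation}\label{der}
\begin{gathered}
\nabla\omega=\lambda e_3+c_0\xi,\qquad \nabla c_0=g_0e_3+(p-4)c_0\frac{\xi}{r^2},\\
\nabla^2\omega=c_0I+g_0(e_3\otimes\xi+\xi\otimes e_3)+(p-4)c_0\frac{\xi\otimes\xi}{r^2},\qquad\Delta\omega=c_0+c_1 .
\end{gathered}
\end{equation}
We denote by $s_2(H)$ the second largest singular value of a matrix $H$. It is $1$-Lipschitz for the operator norm.

\begin{lem}\label{le:meas}
Let $0<\delta<1$, $R\ge1$, $\rho>0$, $t,\mu\in\RR$ and $x\in\RR^3$. For each of the four branches,
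$$\big|\{\xi:\ |\xi|\le R,\ |\xi_h|\le\rho,\ |x\cdot\xi-t\omega_\lambda(\xi)-\mu|\le1\}\big|\le C_\delta R^3\min(1,\rho)(1+|t|)^{-1+\delta}.$$
\end{lem}

\begin{proof}
By symmetry, and since the case $|t|\le1$ is trivial, we may take $\lambda\in\{A,B\}$ and $t\ge1$. On the sphere $|\xi|=r$, the phase is the linear function $\xi\cdot(x-t\lambda(r)e_3)$. So the set meets this sphere in an area at most
$$4\pi\min\Big(r^2,\frac r{|x_3-t\lambda(r)|}\Big)\le4\pi r^{1+\delta}|x_3-t\lambda(r)|^{-1+\delta}.$$
The shell $L/2\le r\le L$ therefore contributes at most $CL^{1+2\delta}(t|\lambda'(L)|)^{-1+\delta}$. This is at most $CL^3t^{-1+\delta}$ if $\lambda=A$ or $L\ge1$, and at most $CLt^{-1+\delta}$ otherwise. Summing over dyadic $L$ settles the case $\rho\ge1$.

Let $\rho\le1$, and let $C_0$ be a large constant. The same bounds dispose of the region $r\le C_0\rho^{1/2}$ for $A$, and of the region $r\le C_0\rho$ for $B$. Now $|p-1|=|\theta|(1-\theta)$ is comparable to $r^2\jap r^{-3}$ for $A$ and to $\jap r^{-1}$ for $B$. In the remaining region we thus have $e:=|\xi_h|^2/r^2\le CC_0^{-1}|p-1|$. By \eqref{der},
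$$\dd_1^2\omega=c_0(1+O(e)),\qquad\dd_3^2\omega=c_0(p-1+O(e)),\qquad\dd_1\dd_3\omega=O(|\lambda'|e^{1/2}),$$
and $|c_0|$ is comparable to $|\lambda'|$. So the Hessian in $(\xi_1,\xi_3)$ satisfies $s_2\ge C^{-1}|\lambda'||p-1|\ge C^{-1}R^{-3}$. For fixed $\xi_2$, we apply Lemma \ref{le:sub} to $x\cdot\xi/t-\omega$, with $d=2$ and $h=1/t$. It gives an area at most $CR^3t^{-1}\log(2+t)$. It remains to integrate over $|\xi_2|\le\rho$.
\end{proof}

Lemmas \ref{le:meas} and \ref{le:stat}, with a dyadic summation in $R$, give the following estimate. Let $a$ range over a constructible family (see the appendix) of functions with $\jap\xi^4a$ bounded. Then
\begin{equation}\label{disp}
\Big|\int e^{i(x\cdot\xi-t\omega_\lambda(\xi))}a(\xi)\,d\xi\Big|\le C(1+|t|)^{-1+\delta}\sup_\xi\jap\xi^4|a(\xi)|,
\end{equation}
where $C$ depends only on $\delta$ and on the family. The rate is essentially that of \cite{KY}. What matters for us is that no derivative of $a$ appears.

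\subsection{Three-wave interactions}

Fix two branches $\lambda,\tilde\lambda$ and $\xi\ne0$. Put $\tilde\zeta=\zeta-\xi$ and
$$\Psi(\zeta)=\omega_\lambda(\zeta)+\omega_{\tilde\lambda}(\xi-\zeta)=\omega_\lambda(\zeta)-\omega_{\tilde\lambda}(\tilde\zeta).$$
For $R\ge1$, let $\Omega_R=\{\zeta:0<|\zeta|,|\tilde\zeta|\le R\}$. The next lemma says, quantitatively, that all critical points of $\Psi$ have rank at least two.

\begin{lem}\label{le:geom}
There is an absolute constant $N$ such that, on $\Omega_R$,
$$|\nabla\Psi|+s_2(\nabla^2\Psi)\ge(2R)^{-N}|\xi| .$$
\end{lem}

\begin{proof}
In this proof, $X\preceq Y$ means $X\le(2R)^NY$ for some absolute $N$, and $X\asymp Y$ means $X\preceq Y\preceq X$. We put $r=|\zeta|$, and a tilde marks the quantities attached to $\tilde\lambda$ and $\tilde\zeta$. Let $\sigma=(2R)^{-N_1}$, where $N_1$ is large compared with all the implicit exponents below. We may assume that
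\begin{equation}\label{crit}
|\nabla\Psi|\le\sigma|\xi|\le\sigma(r+\tilde r).
\end{equation}

\emph{Step 1: the vertical group velocity.} For $\lambda\in\{A,B\}$, the quantity $y=\dd_3\omega=\lambda+g_0\zeta_3^2$ lies between $\lambda(r)$ and
$$v(r)=\lambda+r\lambda'=\frac{2r}{\sqrt{1+4r^2}}.$$
We have $B<v<1<A$, and $v'\succeq1$ on $(0,2R]$. In particular $y\ge B(r)\succeq r$. If the two branches had opposite signs, we would get $|\dd_3\Psi|\succeq r+\tilde r$, contradicting \eqref{crit}. So we may assume that both are positive.

For $i=0,1$, put $f_i=|g_0|/g_i^2$. Then
\begin{equation}\label{y}
y=\lambda(r)\mp f_i(r)c_i^2,
\end{equation}
with the minus sign for $A$. Both $f_i$ are increasing. Indeed, by \eqref{ode}, $rf_0'/f_0=4-p\ge1$ and $rf_1'/f_1=4-p-2rp'/p\ge\frac23$, since $rp'\le\frac18$. So, for fixed $c_i$, the two terms in \eqref{y} vary with $r$ in the same direction.

\emph{Step 2: a lower bound for $s_2$.} Let $n$ be a horizontal unit vector orthogonal to $\xi$, and let $H=\nabla^2\Psi$. By \eqref{der}, $\dd_n\Psi=(c_0-\tilde c_0)\,\zeta\cdot n$ identically in $\zeta$. If $c_0\ne\tilde c_0$, differentiation gives
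$$|Hn-(c_0-\tilde c_0)n|\le e:=\frac{|\nabla\Psi|\,|\nabla c_0-\nabla\tilde c_0|}{|c_0-\tilde c_0|}.$$
Let $\pi=I-n\otimes n$. Then $H$ is within $2e$ of $(c_0-\tilde c_0)n\otimes n+\pi H\pi$. Since $\Delta\omega=c_0+c_1$, the trace of $\pi H\pi$ is within $e$ of $c_1-\tilde c_1$. Hence
\begin{equation}\label{s2}
s_2(H)\ge\tfrac12\min_{i=0,1}|c_i-\tilde c_i|-3e .
\end{equation}

\emph{Step 3: the case $\lambda=\tilde\lambda$.} We claim that $r\asymp\tilde r$. For $B$, this follows from \eqref{crit}, since $y\asymp r$ and $\tilde y\asymp\tilde r$. For $A$, \eqref{der} shows that $\nabla\omega$ lies on the sphere with diameter $[v(r)e_3,A(r)e_3]$. These spheres are nested, so
$$|\nabla\Psi|\ge\min\big(|v(r)-v(\tilde r)|,|A(r)-A(\tilde r)|\big)\succeq|r-\tilde r|,$$
and the claim follows again from \eqref{crit}.

Let $\beta=|g_0(r)|$, so that $\beta r\succeq1$, and let $d=|r-\tilde r|+|\xi_3|$. By \eqref{ode}, we have $|g_i|\asymp\beta$, $|g_i'|\preceq\beta/r$ and $|p'|\preceq1/r$ between $r$ and $\tilde r$. The monotonicity in \eqref{y} gives
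$$\beta r|r-\tilde r|\asymp|\lambda(r)-\lambda(\tilde r)|\le|y-\tilde y|+f_i(\tilde r)|c_i^2-\tilde c_i^2|\preceq|\nabla\Psi|+r|c_i-\tilde c_i| .$$
Also $|c_i-\tilde c_i-g_i(r)\xi_3|\preceq\beta|r-\tilde r|$, and $|\nabla\Psi|/r\preceq\sigma\beta|\xi|$. Therefore
\begin{equation}\label{cd}
|c_i-\tilde c_i|\preceq\beta d\preceq|c_i-\tilde c_i|+\sigma\beta|\xi|,\qquad i=0,1 .
\end{equation}

Suppose first that $d>\sigma^{1/4}|\xi|$. Then $|c_i-\tilde c_i|\succeq\beta d$ by \eqref{cd}. By \eqref{der}, $|\nabla c_0-\nabla\tilde c_0|\preceq\beta|\xi|/r$, so that
$$e\preceq\frac{\sigma|\xi|^2}{rd}\preceq\sigma^{1/2}\beta d .$$
Now \eqref{s2} gives $s_2(H)\succeq\beta d\succeq\sigma^{1/4}|\xi|$, which suffices.

Suppose next that $d\le\sigma^{1/4}|\xi|$. Then $|\xi_h|\ge|\xi|/2$. The identity
$$\nabla\Psi=(\lambda(r)-\lambda(\tilde r))e_3+(c_0-\tilde c_0)\tilde\zeta+c_0\xi$$
shows that $|c_0||\xi|/r\preceq\beta d+\sigma\beta|\xi|$. Subtracting the two Hessians in \eqref{der}, we find
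$$\norm{H-g_0(r)(e_3\otimes\xi_h+\xi_h\otimes e_3)}\preceq\beta d+\frac{|c_0||\xi|}r\preceq\sigma^{1/4}\beta|\xi| .$$
The matrix subtracted from $H$ has the double singular value $\beta|\xi_h|$. So $s_2(H)\ge\beta|\xi|/4\succeq|\xi|$.

\emph{Step 4: the case $\lambda\ne\tilde\lambda$.} By symmetry, let $\lambda=A$ and $\tilde\lambda=B$. From
$$v(r)\le y\le\tilde y+\sigma(r+\tilde r)\le v(\tilde r)+\sigma(r+\tilde r),$$
we get $r\le2\tilde r$, and then $y=v(\rho)$ for some $\rho$ with $r\le\rho\le(1+\sigma^{1/2})\tilde r$. Thus $\dd_3\omega_A$ takes the same value at $\zeta$ and at $\rho e_3$. Comparing \eqref{y} at these two points, we obtain $|c_i|\ge\rho|g_i^A(\rho)|$, where the superscript denotes the branch.

With $\theta=(1+4\rho^2)^{-1/2}$, we have
$$\frac{|g_0^A(\rho)|}{g_0^B(\rho)}=\frac{1+\theta}{1-\theta},\qquad\frac{|g_1^A(\rho)|}{g_1^B(\rho)}=\frac{1+\theta^3}{1-\theta^3}.$$
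By \eqref{ode}, the functions $rg_i^B(r)$ are decreasing, and their logarithmic derivatives are $O(1/r)$. Hence $\rho g_i^B(\rho)\ge(1-C\sigma^{1/2})|\tilde c_i|$. It follows that $|c_i|\ge(1+\theta^3/2)|\tilde c_i|$, and so $|c_i-\tilde c_i|\succeq|c_0|$.

Since $y<1$, we also have $c_0^2=(A(r)-y)|g_0^A(r)|\ge\frac14r^{-4}$. Finally, $|\nabla c_0|+|\nabla\tilde c_0|\preceq r^{-3}+\tilde r^{-1}\preceq r^{-3}$, so that $e\preceq\sigma r^{-2}$. Then \eqref{s2} gives $s_2(H)\succeq r^{-2}\succeq|\xi|$.
\end{proof}

\begin{lem}\label{le:conv}
There is an absolute constant $N_0$ such that, for $0<\delta\le\frac12$, $R\ge1$ and $\tau\in\RR$,
$$|\xi|\int_{\Omega_R}|\tau+\Psi(\zeta)|^{-1+\delta}d\zeta\le C_\delta R^{N_0}\jap\tau^{-1/2}.$$
\end{lem}

\begin{proof}
We may assume that $|\xi|\le2R$. If $|\tau|\ge8R$, the bound follows from $|\Psi|\le4R$. Otherwise, we apply Lemma \ref{le:sub} with $d=3$ and $a=(2R)^{-N-1}|\xi|$, as Lemma \ref{le:geom} allows. Together with $|\Omega_R|\le CR^3$, it gives
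$$|\{\zeta\in\Omega_R:|\tau+\Psi|\le h\}|\le C_\delta R^3\min\big(1,(h/a)^{1-\delta/2}\big).$$
Summing over dyadic $h$, we see that the integral is at most $C_\delta R^3a^{-1+\delta}$.
\end{proof}

\subsection{Decay of the Picard iterates}

\begin{prop}\label{pr:decay}
Given integers $j\ge1$ and $k\ge0$, there is $m$ such that, for all $\delta>0$, $\kappa\in[0,1]$ and $t\ge0$, the iterate $V_j=P_j[f,\dots,f]$ satisfies
$$\big\Vert\jap\xi^k\widehat V_j(t)\big\Vert_{L^\infty}+(1+t)\norm{V_j(t)}_{W^{k,\infty}}\le C_{j,k,\delta}(1+t)^\delta\norm f_{X_m}^j .$$
\end{prop}

\begin{proof}
\emph{Step 1: reduction to semialgebraic data.} Let $\phi=\jap\xi^{m-2}\widehat f$. By the Cauchy--Schwarz inequality, $\norm{\dd_1\dd_2\dd_3\phi}_{L^1}\le C\norm f_{X_m}$. Moreover,
$$\widehat f(\xi)=\int_{\RR^3}\jap\xi^{2-m}\,\mathbf 1_{\{\xi_1>z_1,\ \xi_2>z_2,\ \xi_3>z_3\}}\ \dd_1\dd_2\dd_3\phi(z)\,dz .$$
This is clear for Schwartz functions, and it extends by density as a Bochner integral in $H^{m-4}$.

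For large $m$, the map $P_j$ is continuous and multilinear from $(H^{m-4})^j$ to $C(\RR_+,H^{m-3-j})$, with polynomial growth in time. It therefore suffices to bound $P_j[f_1,\dots,f_j]$ when
$$\widehat f_l=\jap\xi^{2-m}\mathbf 1_{\{\xi>z^l\}}\mathbf e_l,$$
uniformly in $z^1,\dots,z^j\in\RR^3$. Here the $\mathbf e_l$ are vectors of the canonical basis of $\mathbb C^6$. For $j=1$, the bound follows from \eqref{disp}, since $e^{\kappa t\Delta_h}$ is a contraction in $L^\infty$.

\emph{Step 2: pointwise bounds.} For $0<\gamma\le1$, let
$$F_j(\tau,\xi)=\int_0^\infty e^{-(j\gamma+i\tau)t}\widehat P_j(t,\xi)\,dt .$$
To lighten the notation, we omit the arguments $f_l$. Duhamel's formula gives
\begin{equation}\label{Fj}
F_j=\sum_\lambda\frac{\Pi_\lambda(\xi)G_j(\tau,\xi)}{j\gamma+\kappa|\xi_h|^2+i(\tau+\omega_\lambda(\xi))},
\end{equation}
where $G_1$ is the Fourier transform of the datum and, for $j\ge2$,
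\begin{equation}\label{Gj}
G_j(\tau,\xi)=\sum_{a=1}^{j-1}\iint q(\xi)\big[F_a(\tau',\zeta),F_{j-a}(\tau-\tau',\xi-\zeta)\big]\,d\tau'd\zeta .
\end{equation}
The bilinear map $q(\xi)$ is semialgebraic in $\xi$, and $|q(\xi)|\le C|\xi|$ because $Q$ is in divergence form. We set $q(0)=0$ and $\Pi_\lambda(0)=0$.

Put $m_j=m-2-(j-1)N_0$. We claim that, for $0<\delta\le\frac12$,
\begin{equation}\label{Gbound}
|G_j(\tau,\xi)|\le C\gamma^{-(j-1)\delta}\jap\xi^{-m_j},\quad\text{with an extra factor $\jap\tau^{-1/2}$ if }j\ge2,
\end{equation}
as long as $m_j>0$. This is clear for $j=1$. For the induction, we use
$$\int_\RR\frac{d\tau'}{(\gamma+|\tau'|)(\gamma+|\tau-\tau'|)}\le C\frac{\log(2+|\tau|/\gamma)}{\gamma+|\tau|}\le C_\delta\gamma^{-\delta}|\tau|^{-1+\delta}.$$
It bounds the absolute value of the integrand in \eqref{Gj}, once integrated, by a finite sum of terms
$$C\gamma^{-(j-1)\delta}|\xi|\int\big(\jap\zeta\jap{\xi-\zeta}\big)^{-m_{j-1}}|\tau+\Psi(\zeta)|^{-1+\delta}d\zeta .$$
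We split into the regions $R/2<\max(1,|\zeta|,|\xi-\zeta|)\le R$, with $R\ge\max(1,|\xi|/2)$ dyadic, and apply Lemma \ref{le:conv}. This proves \eqref{Gbound}.

In particular, the integrals in \eqref{Gj} converge absolutely for every value of the variables and parameters. By induction and Theorem \ref{th:CM}, $G_j$ is therefore a constructible function of $(z^1,\dots,z^j,\gamma,\kappa,\tau,\xi)$.

\emph{Step 3: decay.} Let $j\ge2$. We invert \eqref{Fj} and put $\tau=\mu-\omega_\lambda(\xi)$:
$$\widehat P_j(t,\xi)=\frac{e^{j\gamma t}}{2\pi}\sum_\lambda\int_\RR e^{it\mu}e^{-it\omega_\lambda(\xi)}a_\lambda(\mu,\xi)\,d\mu,\qquad
a_\lambda=\frac{\Pi_\lambda(\xi)G_j(\mu-\omega_\lambda(\xi),\xi)}{j\gamma+\kappa|\xi_h|^2+i\mu}.$$
The function $a_\lambda$ is constructible in all its variables and parameters. If $m_j\ge k+5$, then \eqref{Gbound} and $|\omega_\lambda|\le1+|\xi|$ give
$$\jap\xi^{k+4}|a_\lambda(\mu,\xi)|\le\frac{C\gamma^{-(j-1)\delta}}{(\gamma+|\mu|)\jap\mu^{1/2}}.$$
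The integral of the right-hand side in $\mu$ is at most $C\gamma^{-j\delta}$. For each $\mu$, we apply \eqref{disp} to $\xi^\beta a_\lambda(\mu,\cdot)$, $|\beta|\le k$. The constant there is uniform in $\mu$, $\gamma$, $\kappa$ and the $z^l$, since these are parameters of a single constructible family. We obtain
$$\big\Vert\jap\xi^k\widehat P_j(t)\big\Vert_{L^\infty}+(1+t)^{1-\delta}\norm{P_j(t)}_{W^{k,\infty}}\le Ce^{j\gamma t}\gamma^{-j\delta}.$$
We choose $\gamma=(1+t)^{-1}$. As $\delta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorems \ref{th:ideal} and \ref{th:main}}

Let $n\ge1$ be an integer and $T=\ee^{-n}$. Take $f=\ee U_0$ in \eqref{app}. We choose $m$ by Proposition \ref{pr:decay}, for all $j\le n$ and with $k+3$ in place of $k$. For $t\le T$, we have
\begin{equation}\label{Vj}
\big\Vert\jap\xi^{k+3}\widehat V_j(t)\big\Vert_{L^\infty}+\norm{V_j(t)}_{H^{k+1}}+(1+t)\norm{V_j(t)}_{W^{k+1,\infty}}\lesssim\ee^j .
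\end{equation}
It follows that $\norm{Q(V_a,V_{a'})(t)}_{H^k}\lesssim\ee^{a+a'}(1+t)^{-1}$, and that
$$\int_0^T\norm V_{W^{k+1,\infty}}dt\lesssim\ee,\qquad\int_0^T\norm E_{H^k}dt\lesssim\ee^{n+1}.$$
Recall that $W(0)=0$. As long as $\norm W_{H^k}\le1/T$, inequality \eqref{enHk} and Gronwall's lemma give
\begin{equation}\label{Wb}
\norm{W(t)}_{H^k}\lesssim\ee^{n+1}=\ee/T .
\end{equation}
For small $\ee$, a continuity argument shows that $\UU$ exists and satisfies \eqref{Wb} on all of $[0,T]$. There, $\norm{\UU-V_1}_{H^k}\lesssim\ee^2$, which is \eqref{close} in the original variables. The choice $n\ge M+1$ proves Theorem \ref{th:ideal}.

For Theorem \ref{th:main}, we take $n\ge4(1+\alpha)$. Since $\kappa\ge\ee^{1+\alpha}$, this gives $\kappa^4T\ge1$. By the first bound in \eqref{Vj}, the part of $V_j(T)$ with $|\xi_h|\le\kappa$ has $H^k$ norm $\lesssim\ee\kappa$. On the frequencies $|\xi_h|\ge\kappa$, the norm of $S(t)$ is at most $e^{-\kappa^3t}$. Duhamel's formula on $[T/2,T]$ bounds this part of $V_j(T)$ by
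$$e^{-\kappa^3T/2}\norm{V_j(T/2)}_{H^k}+\kappa^{-3}\sup_{[T/2,T]}\sum_{a<j}\norm{Q(V_a,V_{j-a})}_{H^k}\lesssim\frac{\ee}{\kappa^3T}\le\ee\kappa .$$
With \eqref{Wb}, we get $\norm{\UU(T)}_{H^k}\lesssim\ee\kappa$. So Lemma \ref{le:small} applies for small $\ee$, and $\UU$ is global. For $t\ge T$, both $\UU$ and $V_1$ have $H^k$ norm $\lesssim\ee\kappa\le\ee^2$. Hence \eqref{close} holds for all times. \qed

\section{Global existence without localization}\label{se:rough}

Under the assumptions of Theorem \ref{th:rough}, we can choose $\sigma$ with $\alpha/\eta<\sigma<(1-\alpha)/6$. We set
$$K=\ee^{-\sigma},\qquad\Lambda=\ee K^3\kappa^{-1/2},\qquad T=\kappa^{-5},\qquad w(t)=1+\kappa t .$$
Then $\Lambda\le\ee^{(1-\alpha)/2-3\sigma}$ is bounded by a positive power of $\ee$. So we can fix $n$, independent of $\ee$, such that $\Lambda^n\le\kappa$. In this section, all time norms are taken on $[0,T]$ and $S(t)$ is restricted to the frequencies $|\xi|\le2nK$. Logarithms and arbitrarily small powers of $T$ and $K$ are absorbed by the symbol $\lesssim$.

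\subsection{Strichartz-type estimates}

For $\tau>0$, we have $e^{-\tau|\xi_h|^2}=\int_0^\infty2\tau\rho\,e^{-\tau\rho^2}\mathbf 1_{|\xi_h|\le\rho}\,d\rho$. Lemmas \ref{le:meas} and \ref{le:stat} therefore give, for $0\le t,t'\le T$,
\begin{equation}\label{kernel}
\norm{S(t)S(t')^*}_{L^1\to L^\infty}\lesssim K^3(1+|t-t'|)^{-1}w(t+t')^{-1/2}.
\end{equation}
Since $w(t)w(t')\le w(t+t')^2$, the $TT^*$ argument yields
\begin{equation}\label{stri}
\begin{aligned}
\big\Vert w^{1/4}S(t)f\big\Vert_{L^2L^\infty}&\lesssim K^{3/2}\norm f_{L^2},\\
\Big\Vert\int_0^TS(t)^*g(t)\,dt\Big\Vert_{L^2}&\lesssim K^{3/2}\big\Vert w^{-1/4}g\big\Vert_{L^2L^1}.
\end{aligned}
\end{equation}
The same holds with $S$ and $S^*$ exchanged. We introduce the norm
$$\norm U_{\mathcal S}=\big\Vert w^{1/4}U\big\Vert_{L^\infty L^2}+K^{-3/2}\big\Vert w^{1/2}U\big\Vert_{L^2L^\infty}.$$

\begin{lem}\label{le:bil}
Let $f$, $U$, $U'$ be divergence free with spectrum in $\{|\xi|\le nK\}$, and suppose that $\widehat f=0$ for $|\xi_h|<1/K$. Then
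$$\norm{S(\cdot)f}_{\mathcal S}\lesssim K^{1/2}\norm f_{L^2},\qquad\norm{\BB(U,U')}_{\mathcal S}\lesssim K^{5/2}\kappa^{-1/2}\norm U_{\mathcal S}\norm{U'}_{\mathcal S}.$$
\end{lem}

\begin{proof}
We have $\norm{S(t)f}_{L^2}\le e^{-\kappa t/K^2}\norm f_{L^2}$, which bounds the first part of $\norm{S(\cdot)f}_{\mathcal S}$. Let $t_l=lK^2/\kappa$. On $[t_l,t_{l+1}]$,
$$w(t)^{1/2}\le C(l+1)^{1/4}K^{1/2}w(t-t_l/2)^{1/4}.$$
We apply \eqref{stri} to $S(t_l/2)f$, whose norm is at most $e^{-l/2}\norm f_{L^2}$, and sum over $l\ge0$. This gives the first estimate.

For the second, let $\norm U_{\mathcal S}=\norm{U'}_{\mathcal S}=1$ and write $Q(U,U')=\PP F$, where $F$ is the divergence of a product. By the H\"older and Bernstein inequalities,
$$\norm{F(t)}_{L^1}\le CKw(t)^{-1/2},\qquad\big\Vert w^{3/4}F\big\Vert_{L^2L^2}\le CK^{5/2}.$$
We split $\BB(U,U')=Z_1+Z_2$ according to whether $\tau\le t/2$ or $\tau\ge t/2$ in the Duhamel integral. We will use
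$$\int_0^tw^{-1/2}\le2tw(t)^{-1/2},\qquad\frac t{w(t)}\le\frac1\kappa,\qquad\big\Vert w^{-1/2}\big\Vert_{L^2}\lesssim\kappa^{-1/2}.$$
By \eqref{kernel} and \eqref{stri},
$$\norm{Z_1(t)}_{L^\infty}\lesssim K^4w(t)^{-1},\qquad\norm{Z_1(t)}_{L^2}\lesssim K^{3/2}w(t)^{-1/4}\norm F_{L^2L^1}\lesssim K^{5/2}\kappa^{-1/2}w(t)^{-1/4}.$$
This is the required bound for $Z_1$. By the Cauchy--Schwarz inequality,
$$\norm{Z_2(t)}_{L^2}\le CK^{5/2}t^{1/2}w(t)^{-3/4}\le CK^{5/2}\kappa^{-1/2}w(t)^{-1/4}.$$
Finally, we test $w^{1/2}Z_2$ against a function $g$ with $\norm g_{L^2L^1}=1$. The result is $\int\jap{F(\tau),\Phi(\tau)}d\tau$, where
$$\Phi(\tau)=\int_\tau^{\min(2\tau,T)}S(t-\tau)^*w(t)^{1/2}g(t)\,dt .$$
By \eqref{stri} and Fubini's theorem,
$$\big\Vert w^{-3/4}\Phi\big\Vert_{L^2L^2}^2\lesssim K^3\int_0^T\norm{g(t)}_{L^1}^2w(t)^{-1/2}\int_{t/2}^tw(t-\tau)^{-1/2}d\tau\,dt\lesssim\frac{K^3}\kappa .$$
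Hence $\norm{w^{1/2}Z_2}_{L^2L^\infty}\lesssim K^4\kappa^{-1/2}$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{th:rough}}

In \eqref{app}, take $\widehat f=\ee\,\mathbf 1_{\{|\xi_h|\ge1/K,\ |\xi|\le K\}}\widehat U_0$. Since $\sigma\eta>\alpha$,
$$\norm{\UU(0)-f}_{H^{0,s}}\le Cr_0\,\ee K^{-\eta}=o(\kappa).$$
The spectrum of $V_j$ lies in $\{|\xi|\le jK\}$. Let $\norm U_{\mathcal S^s}=\sum_q2^{qs}\norm{\Delta_q^vU}_{\mathcal S}$; this sum has $O(\log K)$ nonzero terms. We have $\Delta_q^v\BB(\Delta_a^vU,\Delta_{a'}^vU')=0$ for $q\ge\max(a,a')+5$. So Lemma \ref{le:bil} also holds with $\mathcal S^s$ and $H^{0,s}$ in place of $\mathcal S$ and $L^2$. By induction,
$$\norm{V_j}_{\mathcal S^s}\lesssim\ee K^{1/2}\Lambda^{j-1},\qquad j\le n .$$
The Bernstein and Cauchy--Schwarz inequalities then give
\begin{gather*}
\int_0^T\norm{V_j}_*dt+\Big(\frac1\kappa\int_0^T\norm{V_j}_*^2dt\Big)^{1/2}\lesssim\frac{\Lambda^j}K,\qquad\int_0^T\norm{\nabla V_j}_*dt\lesssim\Lambda^j,\\
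\norm{V_j(t)}_{H^{0,s}}\lesssim\Lambda^jw(t)^{-1/4}.
\end{gather*}
By \eqref{prod}, $\norm E_{L^1H^{0,s}}\lesssim\Lambda^{n+1}\le\Lambda\kappa$. Since $w(T)\ge\kappa^{-4}$, we also have $\norm{V(T)}_{H^{0,s}}\lesssim\Lambda\kappa$. As $\Lambda$ is bounded by a positive power of $\ee$, the hypotheses of Lemma \ref{le:stab} hold for small $\ee$. \qed

\appendix
\section{Constructible functions and sublevel sets}

Let $X$ be a globally subanalytic set, for instance a semialgebraic one. A real function on $X$ is \emph{constructible} if it belongs to the algebra generated by the globally subanalytic functions and the logarithms of the positive ones. Complex or vector valued functions are treated componentwise. The class contains the semialgebraic functions, and it is stable under sums, products and semialgebraic changes of variables. A \emph{constructible family} is the set of functions $a(x,\cdot)$, $x\in X$, where $a$ is constructible on $X\times\RR^d$. Semialgebraic families are defined in the same way.

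\begin{thm}[{\cite[Theorem 1.3]{CM}}]\label{th:CM}
If $a$ is constructible on $X\times\RR^d$ and $a(x,\cdot)$ is integrable for every $x\in X$, then $x\mapsto\int a(x,\xi)\,d\xi$ is constructible.
\end{thm}

Constructible functions are definable in the structure $\RR_{\rm an,exp}$, which is o-minimal \cite{vdDM}. We use two standard consequences of o-minimality \cite[Chapter 3]{vdD}.
\begin{enumerate}
\item[(a)] In a constructible family of real functions on $\RR$, each function is piecewise monotone, and the number of pieces is uniformly bounded.
\item[(b)] In a semialgebraic family of sets, the number of connected components is uniformly bounded. In particular, so is the number of isolated points.
\end{enumerate}

The next lemma is the stationary set estimate of \cite{BGZZ}, with an amplitude added. The proof is theirs.

\begin{lem}\label{le:stat}
Let $\phi$ range over a semialgebraic family of real functions on $\RR^d$, and $a$ over a constructible family of integrable functions. There is a constant $C$, depending only on the families, such that
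$$\Big|\int e^{i\phi}a\,d\xi\Big|\le C\sup_{\mu\in\RR}\int_{|\phi-\mu|\le1}|a|\,d\xi .$$
\end{lem}

\begin{proof}
By Theorem \ref{th:CM}, the functions $g(\mu)=\int_{|\phi-\mu|\le1}a\,d\xi$ form a constructible family. By Fubini's theorem, $g$ is integrable and $\int e^{i\mu}g(\mu)\,d\mu=2\sin(1)\int e^{i\phi}a\,d\xi$. On an interval where $\operatorname{Re}g$ is monotone, the second mean value theorem bounds $|\int e^{i\mu}\operatorname{Re}g\,d\mu|$ by $C\sup|g|$. The same holds for $\operatorname{Im}g$. We conclude by (a).
\end{proof}

\begin{lem}\label{le:sub}
Let $d\in\{2,3\}$, and let $\Psi$ range over a semialgebraic family of smooth real functions on open subsets of $\RR^d$. For $a,h,R>0$ and $\tau\in\RR$, the set of points $\zeta$ where
$$|\zeta|\le R,\qquad|\Psi-\tau|\le h,\qquad R^{-1}|\nabla\Psi|+s_2(\nabla^2\Psi)\ge a$$
has measure at most $CR^{d-2}\frac ha\log\big(2+\frac{aR^2}h\big)$. The constant $C$ depends only on the family.
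\end{lem}

\begin{proof}
Where $|\nabla\Psi|\ge aR/2$, we have $|\dd_i\Psi|\ge aR/4$ for some $i$. By (b), on each line parallel to $e_i$, the corresponding set consists of boundedly many intervals. Each has length at most $8h/(aR)$. So this part has measure at most $CR^{d-2}h/a$. Elsewhere, $s_2(\nabla^2\Psi)\ge a/2$.

Consider the part where $\varrho\le|\nabla\Psi|\le2\varrho$. At each of its points, some unit vector $e\perp\nabla\Psi$ satisfies $|\nabla^2\Psi\,e|\ge a/2$. So, for some $j$, the differential of the map $(\Psi,\dd_j\Psi)$ has a $2\times2$ minor of size at least $\varrho a/C$. We split according to $j$ and to this minor, and freeze the remaining variable if $d=3$. The map then sends each piece into a rectangle of area $8h\varrho$. The points of the piece are isolated in their fibers, so the multiplicity is bounded by (b). By the area formula, this part has measure at most $CR^{d-2}h/a$.

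Finally, consider the part where $|\nabla\Psi|\le\varrho_0=(ha)^{1/2}$. There, some $2\times2$ minor of the Hessian has size at least $a^2/C$. The same argument, applied to the maps $(\dd_i\Psi,\dd_j\Psi)$, gives a measure at most $CR^{d-2}\varrho_0^2/a^2=CR^{d-2}h/a$. It remains to sum over the dyadic values of $\varrho$ between $\varrho_0$ and $aR/2$.
\end{proof}

\end{document}
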